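\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\def\dd{\hbox{-}}
\newcounter{claimno}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claimno}\noindent(\theclaimno) \emph{#1}\par\medskip}

\title{A short proof of deletion saturation for even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \textit{$H$-deletion-saturated} if it has at least one edge and no induced copy of $H$, yet an induced copy of $H$ appears whenever an edge is deleted. Fan, Hajebi, Hajebi and Spirkl constructed such a graph for every even cycle $H$ on eight or more vertices. Their theorem has since been reproved, as part of stronger results, by Choi and by Liu.

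We give a short, self-contained proof using a new construction. We take the line graph of a graph of large girth and add one vertex, in such a way that every induced cycle through that vertex is odd.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. Paths and cycles need not be induced unless we say so, their \textit{length} is their number of edges, and $C_k$ is the cycle of length $k$. For an edge $e$ of a graph $G$, we write $G-e$ for the result of deleting $e$ and keeping its ends.

A graph is \textit{$H$-free} if it has no induced copy of the graph $H$. An $H$-free graph $G$ is \textit{$H$-induced-saturated} if changing the adjacency of any one pair of vertices creates an induced copy of $H$. It is \textit{$H$-deletion-saturated} \cite{asymmetric} if $E(G)\neq\varnothing$ and $G-e$ has an induced copy of $H$ for all $e\in E(G)$. The study of induced saturation goes back to Martin and Smith \cite{martin}. Among cycles, the odd ones were the first to be understood:

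\begin{theorem}[Behrens, Erbes, Santana, Yager, and Yeager \cite{behrens}]\label{thm:odd}
If $t\geq 3$, then the line graph of $K_{t,t}$ is $C_{2t-1}$-induced-saturated.
\end{theorem}

The deletion half of Theorem~\ref{thm:odd} has a quick explanation. In the line graph of a bipartite graph, all induced cycles other than triangles are even. Once an edge is deleted, a cycle through that edge can be rerouted along a triangle, which changes its parity.

For even cycles, the deletion half alone turned out to be much harder. It is the main result of \cite{halfway}, and it is the theorem that we prove here.

\begin{theorem}[Fan, Hajebi, Hajebi, and Spirkl \cite{halfway}]\label{thm:main}
Let $t\geq 5$ be an integer. Then a $C_{2t-2}$-deletion-saturated graph $G_t$ exists.
\end{theorem}

We know of three earlier proofs. The original one glues planar pieces tiled by $t$-cycles onto a cubic graph of large girth, and then studies how a cycle can travel between the pieces. Liu \cite{liu} showed that $H$-deletion-saturated graphs exist for all non-complete graphs $H$. For cycles, that argument rests on a deep theorem of Auinger, Bitterlich and Otto on extending partial automorphisms. The simplest of the three proofs is due to Choi, who also settled edge additions:

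\begin{theorem}[Choi \cite{choi}]\label{thm:choi}
If $t\geq 5$, then some graph on $8(t-2)$ vertices is $C_{2t-2}$-induced-saturated.
\end{theorem}

Choi's graph is a ring of four-vertex blocks. Its $C_{2t-2}$-freeness is proved by counting the edges of an induced cycle inside each block and between consecutive blocks. Three lemmas show that an induced cycle that does not go around the ring is odd or a hexagon, and a further case analysis handles the remaining cycles. Deletions are reduced by automorphisms to two edges, which are then checked explicitly.

Our proof is nearly as direct as that of Theorem~\ref{thm:odd}. Take a bipartite graph with a perfect matching added inside one side, such that the resulting graph $F$ has large girth. Add to the line graph of $F$ a vertex $z$ adjacent to the edges of the matching. Triangles aside, the induced cycles that avoid $z$ are long, and those through $z$ are odd. That is the entire proof of $C_{2t-2}$-freeness. Since $F$ is locally a tree, the cycles needed after a deletion can be grown greedily.

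Several ingredients have appeared before. Rerouting along a triangle of a line graph comes from \cite{behrens}, large girth is used in \cite{halfway}, and parity is part of the argument in \cite{choi}. Line graphs of trees, with extra vertices attached to the pendant edges, occur as basic graphs in the decomposition of even-hole-free graphs by Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c \cite{ckv}.

Our construction depends on $t$ only through a lower bound on the girth, so the same graph is deletion-saturated for all of $C_8,C_{10},\ldots,C_{2t-2}$. On the other hand, we do not recover Theorem~\ref{thm:choi}. We make no claim about adding edges, and our graph is large: it has $2^{O(t)}$ vertices when built from the graphs of Erd\H{o}s and Sachs \cite{erdossachs}.

From here on, an integer $t\geq 5$ is fixed. Section~\ref{sec:prelim} recalls two standard facts, and Section~\ref{sec:const} defines $G_t$. Its two required properties are verified in Sections~\ref{sec:free} and~\ref{sec:critical}.

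\section{Line graphs and large girth}\label{sec:prelim}

The \textit{line graph} $L(F)$ of a graph $F$ has vertex set $E(F)$, and two edges of $F$ are adjacent in $L(F)$ if they share an end.

\begin{observation}\label{obs:line}
Distinct edges $f_1,\ldots,f_k$ of $F$ form, in this order, an induced path in $L(F)$ if and only if they are the successive edges of a path in $F$. For $k\geq 4$, the same holds with cycles in place of paths.
\end{observation}

Indeed, both conditions say that two of the edges share an end exactly when they are consecutive (cyclically, in the case of cycles).

The \textit{girth} of a graph is the length of its shortest cycle. The next lemma is classical; see \cite{erdossachs}. We include a folklore proof, so that nothing has to be quoted.

\begin{lemma}\label{lem:girth}
There are $6$-regular bipartite graphs of arbitrarily large girth.
\end{lemma}

\begin{proof}
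Starting from $K_{6,6}$, it is enough to show how to double the girth. Given a $6$-regular bipartite graph $\Gamma$, let $\Gamma'$ have all pairs $(v,S)$ with $v\in V(\Gamma)$ and $S\subseteq E(\Gamma)$ as vertices, and join $(u,S)$ to $(v,S\mathbin{\triangle}\{uv\})$ whenever $uv\in E(\Gamma)$. Then $\Gamma'$ is $6$-regular and bipartite. Along a cycle of $\Gamma'$, the first coordinates trace a closed walk in $\Gamma$ that never immediately reverses a step, so the edges of this walk contain a cycle. The second coordinate returns to its initial value, so each of these edges is traversed at least twice. Hence the girth of $\Gamma'$ is at least twice that of $\Gamma$.
\end{proof}

\section{The construction}\label{sec:const}

By Lemma~\ref{lem:girth}, we may choose a $6$-regular bipartite graph $\Gamma$ of girth at least $2t$, with sides $X$ and $B$. Split each $x\in X$ into two vertices $x'$ and $x''$, giving three of the six edges at $x$ to each, and add the edge $x'x''$. Let $F$ be the resulting graph, and let $A=\{x',x'':x\in X\}$. Call the added edges \textit{red}, and the edges inherited from $\Gamma$ \textit{blue}.

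\begin{observation}\label{obs:F}
The graph $F$ has the following properties.
\begin{enumerate}[{\rm (a)}]
\item\label{F:red} Red edges have both ends in $A$, and each vertex of $A$ lies in exactly one red edge.
\item\label{F:blue} Blue edges join $A$ to $B$, and each vertex of $F$ lies in at least three blue edges.
\item\label{F:girth} The girth of $F$ is at least $2t$.
\end{enumerate}
\end{observation}

The first two parts are immediate. For the third, the blue edges of a cycle in $F$ form a non-empty closed trail in $\Gamma$, and so they contain a cycle of $\Gamma$.

\medskip

Let $G_t$ be obtained from $L(F)$ by adding a vertex $z$ whose neighbors are exactly the red edges. Clearly $E(G_t)\neq\varnothing$, so Theorem~\ref{thm:main} is a consequence of the next two statements.

\begin{restatable}{theorem}{thmfree}\label{thm:free}
No induced cycle in $G_t$ has length $2t-2$.
\end{restatable}

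\begin{restatable}{theorem}{thmcritical}\label{thm:critical}
If $e\in E(G_t)$, then $G_t-e$ has an induced cycle of length $2t-2$.
\end{restatable}

\section{Proof of freeness}\label{sec:free}

The first statement follows from girth and parity.

\thmfree*

\begin{proof}
Let $C$ be an induced cycle in $G_t$ of length at least four. If $z\notin V(C)$, then by Observation~\ref{obs:line}, $V(C)$ is the edge set of a cycle in $F$, so $C$ has length at least $2t$.

If $z\in V(C)$, then $V(C)\setminus\{z\}$ is the edge set of a path in $F$ whose first and last edges are red and whose other edges are blue. These blue edges form a path from $A$ to $A$, so their number is even. Counting also $z$ and the two red edges, we see that $C$ has odd length.
\end{proof}

\section{Proof of criticality}\label{sec:critical}

Every path in $F$ that we build below has length at most $2t-3$. By Observation~\ref{obs:F}\ref{F:girth}, an edge outside such a path has at most one end on it. So, by Observation~\ref{obs:F}\ref{F:blue}, we can always prolong the path by a blue edge at either end. Likewise, if the path has both ends in $A$ and its first and last edges are blue, then we can prolong it by the red edge at each end. We call this last step \textit{capping} the path. Figure~\ref{fig:trees} shows the two subgraphs of $F$ that we will use.

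\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
  va/.style={circle,draw,fill=black,inner sep=1.8pt},
  vb/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw[blue] (1,0)--(3,0) (4,0)--(6,0);
\draw[red,line width=2.2pt] (0,0)--(1,0) (3,0)--(4,0) (6,0)--(7,0);
\foreach \x in {0,1,3,4,6,7} {\node[va] at (\x,0) {};}
\foreach \x in {2,5} {\node[vb] at (\x,0) {};}
\node at (3.5,-0.45) {$f$};
\begin{scope}[xshift=9cm]
\draw[blue] (1,0)--(5,0) (3,0)--(3,1);
\draw[red,line width=2.2pt] (0,0)--(1,0) (5,0)--(6,0);
\foreach \x in {0,1,3,5,6} {\node[va] at (\x,0) {};}
\foreach \x in {2,4} {\node[vb] at (\x,0) {};}
\node[vb] at (3,1) {};
\node at (2.5,-0.45) {$f$};
\node at (3.5,-0.45) {$f'$};
\node at (3.3,0.55) {$h$};
\end{scope}
\end{tikzpicture}
\caption{Edges of $F$ that, together with $z$, induce an $8$-cycle in $G_5-e$, for $e=zf$ (left) and $e=ff'$ (right). Red edges are thick and vertices of $A$ are black.}
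\label{fig:trees}
\end{figure}

\thmcritical*

\begin{proof}
Suppose first that $e=zf$, where $f$ is a red edge. Prolong $f$ by two blue edges at one end and by $2t-8\geq 2$ blue edges at the other. Both numbers are even, so the new ends lie in $A$. Capping gives a path of length $2t-3$ whose red edges are its first edge, its last edge, and $f$. The edges of this path, together with $z$, induce a cycle of length $2t-2$ in $G_t-e$.

It remains to treat $e=ff'$, where $f$ and $f'$ are edges of $F$ with a common end $v$. Red edges are pairwise disjoint, so we may assume that $f'$ is blue.

\sta{\label{st:path}Some path $P$ of length $2t-4$ in $F$ contains $f$ and $f'$, and its red edges are exactly its first and last edges.}

If $f$ is red, then $v\in A$. Prolong $f'$ away from $v$ to a blue path of length $2t-6$. Its ends lie in $A$, and capping it adds $f$, giving the required path. If $f$ is blue, then $f$ and $f'$ form a blue path with both ends in $A$ or both ends in $B$. In the latter case, add a blue edge at each end. We now have a blue path of length two or four with both ends in $A$. As $2t-6\geq 4$, we can prolong it at one end to a blue path of length $2t-6$, again with both ends in $A$, and then cap it. So \eqref{st:path} holds.

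\medskip

By \eqref{st:path}, the set $E(P)\cup\{z\}$ induces a cycle $C$ of length $2t-3$ in $G_t$, with $e\in E(C)$. By Observation~\ref{obs:F}\ref{F:blue}, there is a blue edge $h\notin\{f,f'\}$ at $v$. The other end of $h$ is not on $P$, and $h$ is not adjacent to $z$, so the neighbors of $h$ in $V(C)$ are exactly $f$ and $f'$. Replacing the edge $e$ of $C$ by the path $f\dd h\dd f'$ therefore gives an induced cycle of length $2t-2$ in $G_t-e$. Theorem~\ref{thm:critical} follows, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
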